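\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title{A Galois-theoretic proof of the uniqueness of covers of the
multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

The exponential function presents $\C^\times$ as a quotient of the additive
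group of $\C$:
$$0\To\Z\To\C\overset{\exp}{\To}\C^\times\To1.$$
More generally, let $F$ be an algebraically closed field of characteristic
zero. A {\bf cover} of $F^\times$ is an exact sequence
$$0\To\Z\overset{\iota}{\To}H\overset{\ex}{\To}F^\times\To1$$
in which $H$ is a divisible torsion-free abelian group, that is, a vector space
over $\Q$. The main theorem of Zilber's paper [Z] says that the field
determines the cover.

\begin{Theorem}\label{cover}
Let $F$ and $F'$ be isomorphic algebraically closed fields of characteristic
zero. Given covers of $F^\times$ and $F'^\times$, there are a field isomorphism
$\sigma:F\to F'$ and a group isomorphism $\sigma_H:H\to H'$ making the
following diagram commute.
$$
\begin{CD}
0 @>>> \Z @>{\iota}>> H @>{\ex}>> F^\times @>>> 1\\
@. @| @VV{\sigma_H}V @VV{\sigma}V @.\\
0 @>>> \Z @>{\iota'}>> H' @>{\ex'}>> F'^\times @>>> 1
\end{CD}
$$
\end{Theorem}

Zilber derived this from a statement about roots in composita of algebraically
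closed fields, by means of his version of Shelah's theory of excellence [Sh].
Bays and Zilber [BZ] found a gap in the algebraic part, corrected the
statement, and proved it using Puiseux series and valuation theory. The
shortest route that we know of in the literature takes the two simplest cases
of that statement, in the treatment of Harris [Har], and applies the
categoricity theorem for quasiminimal classes. The latter is obtained either by
combining the work of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby [BHHKK] with
[K], or by Haykazyan's argument in infinitary logic [Hay]. Another proof, by
first-order classification theory, is due to Bays, Hart and Pillay [BHP].

This paper gives a direct proof, the same for every transcendence degree, with
no model theory. It consists of three short lemmas, an induction on the number
of fields in a compositum, and a transfinite recursion. Beyond basic algebra
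and Kummer theory it uses only divisors on a normal variety and Dirichlet's
$S$-unit theorem, both in Lemma~\ref{fg}.

We now state the result about roots.

\begin{Notation}
All fields have characteristic zero. Inside a given algebraically closed field
$F$ we write

$\acl(X)$ for the algebraic closure of $\Q(X)$;

$\mu$ for the group of roots of unity, and $\mu_N$ for its subgroup of order
$N$;

$\langle a_1,\dots,a_r\rangle$ for the subgroup of $F^\times$ generated by
$a_1,\dots,a_r$;

$\sqrt A=\{x\in F^\times: x^d\in A\text{ for some }d\ge1\}$, for a subgroup
$A$ of $F^\times$.

\noindent
Elements $b_1,\dots,b_l$ are {\bf multiplicatively independent over} $A$ if
their images in $F^\times/A$ are linearly independent over $\Z$. A subgroup
$\Gamma$ is {\bf finitely generated modulo} $A$ if its image in $F^\times/A$ is
finitely generated. A {\bf system of roots} of $b\in F^\times$ is a
homomorphism $q\mapsto b^q$ from $\Q$ to $F^\times$ with $b^1=b$. We denote it,
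and also its image, by $b^\Q$.
\end{Notation}

\begin{Definition}\label{det}
Let $b_1^\Q,\dots,b_l^\Q$ be systems of roots and $K$ a subfield of $F$. We say
that $b_1^{1/m},\dots,b_l^{1/m}$ {\bf determine} these systems {\bf over} $K$
if, for all systems of roots $c_1^\Q,\dots,c_l^\Q$ with
$c_j^{1/m}=b_j^{1/m}$, there is $g\in\Aut(F/K)$ such that $g(b_j^q)=c_j^q$ for
all $j$ and all $q\in\Q$.
\end{Definition}

\begin{Remark}
This property passes to subfields of $K$. It implies the one defined in [Z],
where one is given only an isomorphism over $K$ taking $b_j^{1/m}$ to
$c_j^{1/m}$: extend that isomorphism to an automorphism $\phi$ of $F$ and apply
the definition to the systems $\phi^{-1}(c_j^q)$.
\end{Remark}

\begin{Theorem}\label{roots}
Let $B$ be a transcendence basis of $F$, let $B_1,\dots,B_n\subseteq B$, where
$n\ge0$, and put $L_i=\acl(B_i)$. Let $P$ be a finitely generated subfield of
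$F$, and let $a_1,\dots,a_r,b_1,\dots,b_l\in F^\times$ be given with systems of
roots. Suppose that $b_1,\dots,b_l$ are multiplicatively independent over
$\langle a_1,\dots,a_r\rangle L_1^\times\cdots L_n^\times$. Then, for some
$m\ge1$, the elements $b_1^{1/m},\dots,b_l^{1/m}$ determine
$b_1^\Q,\dots,b_l^\Q$ over
$$\hat P=P(B,L_1,\dots,L_n,\mu,a_1^\Q,\dots,a_r^\Q).$$
\end{Theorem}

Fields $L_i$ that arise in this way from a single transcendence basis are said
to form an {\bf independent system}. For $n\le1$ this is no restriction.
Theorem~\ref{roots} gives Theorem~2 of [Z] as corrected in [BZ, Theorem~2.3],
the correction being the hypothesis of independence. Bays and Zilber asked
whether the original statement, without that hypothesis, is true
[BZ, Remark~2.1]. It is not.

\begin{Theorem}\label{false}
There are a finitely generated field $P\subseteq\C$, algebraically closed
subfields $L_1,L_2,L_3$ of $\acl(P)$, and an element $b\in P^\times$
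multiplicatively independent over $L_1^\times L_2^\times L_3^\times$, such that
all roots of $b$ lie in $P(L_1,L_2,L_3)$. Consequently Theorem~2 of {\rm[Z]},
as originally stated, fails for every $n\ge3$.
\end{Theorem}

Theorem~\ref{false} plays no part in the other proofs. We do not decide the
case of two fields that are not independent, which Theorem~\ref{cover} does not
need.

Two things make the proof of Theorem~\ref{cover} short. The first is the
induction step of Proposition~\ref{main}. We take an embedding $\tau$ of $F$
onto an independent copy of itself over $L_n$, and observe that the
homomorphism $x\mapsto\tau(x)/x$ removes $L_n$ from the problem. The second is
the order in which $\sigma$ is built. We go through the finite subsets of $B$
lexicographically, so that the part of $F$ dealt with before any given subset
is exactly the compositum of a finite independent system. The construction is
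then a single chain of one-element extensions. No partial isomorphisms have to
be amalgamated, and there is no back-and-forth.

Both ideas have precursors. The commutation of $\tau$ with a Galois
automorphism is the mechanism of the commutator argument in
[BHHKK, Proposition~6.2], which adapts an argument of Shelah. The induction in
[BZ] uses the quotient $x/\pi(x)$ for a place $\pi$, and has to construct a
finite extension stable under $\pi$; with $\tau$ that work disappears.
Induction over finite subsets of a basis is standard in the theory of
excellence; see [K] and [Hay]. The one-element extension step is Zilber's. Of
the three lemmas, the first is classical (compare [Z, Lemma~2.1]). The second
uses the argument behind Sah's lemma, which [Har] applies one prime at a time.
The third is a weak form of the specialisation results of [BZ].

\section{Proof of the theorem on roots}

\begin{Lemma}\label{fg}
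Let $P$ be a finitely generated field and $A$ a finitely generated subgroup of
$P^\times$. Then $\sqrt A\cap P$ is finitely generated.
\end{Lemma}

\begin{proof}
Let $X$ be a normal projective variety over $\Q$ with function field $P$. The
divisors of the elements of $\sqrt A\cap P$ are supported on the finitely many
prime divisors that occur in the generators of $A$, so they form a finitely
generated group. An element with divisor zero lies in the number field $k$ of
regular functions on $X$, and has a power in the finitely generated group
$A\cap k$. Hence these elements are all $S$-units, for one finite set $S$ of
primes of $k$. By Dirichlet's theorem the group of $S$-units is finitely
generated.
\end{proof}

\begin{Lemma}\label{cyc}
For $P$ and $A$ as above, $\sqrt A\cap P(\mu)$ is finitely generated modulo
$\mu$.
\end{Lemma}

\begin{proof}
Choose an even $N$ such that the number field $P\cap\Q(\mu)$ lies in
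$\Q(\mu_N)$. Every automorphism of the group $\mu$ that fixes $\mu_N$ is then
induced by an element of the abelian group $G=\Gal(P(\mu)/P)$. Let
$\theta\in G$ act on the roots of unity of $p$-power order by
$\zeta\mapsto\zeta^{1+N}$ for primes $p\mid N$, and by $\zeta\mapsto\zeta^{-1}$
for the other primes. The endomorphism $\zeta\mapsto\theta(\zeta)/\zeta$ of
$\mu$ is surjective, with kernel $\mu_N$.

Let $x\in\sqrt A\cap P(\mu)$, so that $g(x)/x\in\mu$ for all $g\in G$. By the
surjectivity, after multiplying $x$ by a root of unity we have $\theta(x)=x$.
As $G$ is abelian, $\theta$ then fixes each $g(x)/x$. So $g(x)/x\in\mu_N$ for
all $g$, and $x^N\in P$. Thus the $N$th power map, which is injective modulo
$\mu$, takes $\sqrt A\cap P(\mu)$ into $(\sqrt A\cap P)\mu$. Now apply
Lemma~\ref{fg}.
\end{proof}

\begin{Lemma}\label{spec}
Let $L_1,\dots,L_n$ be algebraically closed subfields of $F$, and let $T$ be a
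set of indeterminates over $F$. If $x\in F^\times$ and $x=x_1\cdots x_n$, where
$x_i$ is algebraic over $L_i(T)$, then $x\in L_1^\times\cdots L_n^\times$.
\end{Lemma}

\begin{proof}
Each $x_i$ is integral over $L_i[T,1/f_i]$ for some non-zero $f_i\in L_i[T]$.
Put $f=f_1\cdots f_n$ and give the indeterminates rational values at which
$f\ne0$. Since $F$ is algebraically closed, the resulting $F$-algebra
homomorphism $F[T,1/f]\to F$ extends to a homomorphism $\pi$ from the integral
extension $F[T,1/f,x_1,\dots,x_n]$ to $F$. Then $\pi(x_i)$ is algebraic over
$L_i$, so it lies in $L_i$, and $x=\pi(x)=\pi(x_1)\cdots\pi(x_n)$.
\end{proof}

\begin{Proposition}\label{main}
Let $F$, $B$, $B_i$, $L_i$ and $P$ be as in Theorem~\ref{roots}, and let $A$ be
a finitely generated subgroup of $P^\times$. Put
$$E=P(B,L_1,\dots,L_n,\mu),\qquad D=\mu L_1^\times\cdots L_n^\times.$$
Then $\Gamma=\sqrt A\cap E$ is finitely generated modulo $D$.
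\end{Proposition}

\begin{proof}
We use induction on $n$, for all choices of the other data at once.

Let $n=0$. After adjoining finitely many elements of $B$ to $P$, we may assume
that $P$ is algebraic over $\Q(B\cap P)$. Then $E$ is purely transcendental
over $P(\mu)$, so $\Gamma\subseteq P(\mu)$ and Lemma~\ref{cyc} applies.

Let $n\ge1$. Take a set $T=\{s':s\in B\setminus B_n\}$ of indeterminates over
$F$, and let $F^*$ be an algebraic closure of $F(T)$. As $B\setminus B_n$ is a
transcendence basis of $F$ over $L_n$, there is an embedding $\tau:F\to F^*$
that is the identity on $L_n$ and sends each $s\in B\setminus B_n$ to $s'$.
Apply the induction hypothesis in $F^*$ to
$$B^*=B\cup T,\qquad B_i^*=B_i\cup\tau B_i\quad(i<n),$$
$$P^*=P(\tau P),\qquad A^*=A\cdot\tau A.$$
With $L_i^*$, $E^*$, $D^*$ and $\Gamma^*$ defined from these data, it says that
$\Gamma^*$ is finitely generated modulo $D^*$. Consider the homomorphism
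$$\delta:\Gamma\to\sqrt{A^*},\qquad \delta(x)=\tau(x)/x.$$

{\bf Claim 1.} $\delta(\Gamma)\subseteq\Gamma^*$.

Let $g\in\Gal(F^*/E^*)$. It fixes $B$ pointwise, so $gF=F$ and $gL_n=L_n$.
Compare the embeddings $g\tau$ and $\tau g$ of $F$ in $F^*$. On $L_n$ both
equal $g$. If $y$ lies in $P$, in $B$, or in $L_i$ with $i<n$, then $g$ fixes
$y$ and $\tau(y)$, so both send $y$ to $\tau(y)$. Since $\mu\subseteq L_n$, it
follows that $g\tau=\tau g$ on $E$.

Now let $x\in\Gamma$. A power of $x$ lies in $P$, so $g(x)=\zeta x$ for some
$\zeta\in\mu$. Therefore
$$g(\tau(x))=\tau(g(x))=\zeta\,\tau(x),$$
and $g$ fixes $\delta(x)$. As $g$ was arbitrary, $\delta(x)\in E^*$.

\medskip
{\bf Claim 2.} If $x\in\Gamma$ and $\delta(x)\in D^*$, then $x\in D$.

Write $x=\tau(x)\delta(x)^{-1}$. The element $\tau(x)$ and the roots of unity
are algebraic over $L_n(T)$, and $L_i^*$ is algebraic over $L_i(T)$ for $i<n$.
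So the claim follows from Lemma~\ref{spec}.

\medskip
By the two claims, $\Gamma/(\Gamma\cap D)$ is a quotient of a subgroup of the
finitely generated abelian group $\Gamma^*D^*/D^*$.
\end{proof}

We use Kummer theory in the following form. {\em Let $E\supseteq\mu$ be a field
with algebraic closure $F$, and $\Delta$ a subgroup of $\sqrt{E^\times}$. Every
homomorphism $\Delta\to\mu$ that is trivial on $\Delta\cap E$ is of the form
$x\mapsto g(x)/x$ with $g\in\Gal(F/E)$.} For finitely generated $\Delta$ this
is [L, VI, Theorem~8.1], and the general case follows because $\Gal(F/E)$ is
compact.

\begin{proof}[Proof of Theorem~\ref{roots}]
Enlarge $P$ so that it contains the group
$A=\langle a_1,\dots,a_r,b_1,\dots,b_l\rangle$, and let $E$, $D$, $\Gamma$ be
as in the proposition. By the independence of the $b_j$, each $x\in\sqrt A$ has
a unique expression
$$x=u\,b_1^{q_1}\cdots b_l^{q_l},\qquad
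u\in\sqrt{\langle a_1,\dots,a_r\rangle},\quad q_j\in\Q,$$
and the homomorphism $x\mapsto(q_1,\dots,q_l)$ vanishes on $\sqrt A\cap D$. By
the proposition, it maps $\Gamma$ into $(\frac1m\Z)^l$ for some $m$.

Suppose that $c_j^\Q$ are systems of roots with $c_j^{1/m}=b_j^{1/m}$. Then
$$\chi(x)=\prod_{j=1}^l c_j^{q_j}/b_j^{q_j}$$
defines a homomorphism $\sqrt A\to\mu$ that is trivial on $\Gamma$. So there is
$g\in\Gal(F/E)$ with $g(x)=\chi(x)x$ for all $x\in\sqrt A$. This $g$ fixes all
roots of the $a_i$, hence fixes $\hat P$, and it sends $b_j^q$ to $c_j^q$.
\end{proof}

\section{Theorem~\ref{cover}}

Say that a field isomorphism $\sigma:F\to F'$ {\bf lifts at} $h\in H$ if there
is $h'\in H'$ such that
$$\sigma(\ex(qh))=\ex'(qh')\quad\text{for all }q\in\Q.$$
This depends only on the restriction of $\sigma$ to $\ex(\Q h)$. The element
$h'$ is unique, because $\iota'(\Z)$ contains no non-zero subspace. The
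elements at which $\sigma$ lifts form a subspace of $H$, on which $h\mapsto h'$
is linear.

Put $\kappa=\iota(1)$ and $\kappa'=\iota'(1)$. It suffices to find a $\sigma$
that lifts at every element of a spanning set of $H$, with
$\kappa\mapsto\kappa'$. For then $\sigma_H(h)=h'$ makes the diagram commute,
and $\sigma_H$ is bijective by the five lemma.

Fix a transcendence basis $B$ of $F$.

\begin{Lemma}\label{list}
There is a family $(h_\alpha)_{\alpha<\gamma}$, indexed by an ordinal, which
together with $\kappa$ spans $H$ and has the following property. For each
$\alpha$ there is an $m$ such that $\ex(h_\alpha/m)$ determines the system of
roots $q\mapsto\ex(qh_\alpha)$ over
$$K_\alpha=\Q\bigl(B,\ \mu,\ \ex(\Q h_\beta):\beta<\alpha\bigr).$$
\end{Lemma}

\begin{proof}
For $X\subseteq B$ let $H(X)=\ex^{-1}(\acl(X)^\times)$. This is a subspace of
$H$. It is countable when $X$ is finite, and in general it is the union of the
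$H(S)$ for finite $S\subseteq X$.

Well-order $B$. For distinct finite subsets $R,S$ of $B$, put $R\prec S$ if the
largest element of their symmetric difference lies in $S$. This is a
well-ordering: if $B$ is identified with an ordinal, it is the order of the
ordinals $\omega^{s_1}+\dots+\omega^{s_n}$ attached to the sets
$\{s_1>\dots>s_n\}$. For $s\in S$ let
$$B_{S,s}=\{t\in B:t<s\}\cup\{t\in S:t>s\}.$$
By the definition of $\prec$, we have $R\prec S$ if and only if
$R\subseteq B_{S,s}$ for some $s\in S$. Hence the subspace
$V_S=\Q\kappa+\sum_{R\prec S}H(R)$ satisfies
\begin{equation}\label{past}
V_S=\Q\kappa+\sum_{s\in S}H(B_{S,s})
=\ex^{-1}\Bigl(\mu\prod_{s\in S}\acl(B_{S,s})^\times\Bigr).
\end{equation}

For each $S$ choose a sequence in $H(S)$, of length at most $\omega$, that is a
basis of $H(S)$ modulo $H(S)\cap V_S$. Concatenate these sequences in the order
$\prec$ to obtain $(h_\alpha)_{\alpha<\gamma}$. By induction on $S$, the span
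of this family and $\kappa$ contains every $H(S)$, so it is $H$.

Let $h_\alpha$ belong to the sequence chosen for $S$. It has finitely many
predecessors $v_1,\dots,v_r$ in that sequence, and all the other $h_\beta$ with
$\beta<\alpha$ lie in $V_S$. Put $a_j^q=\ex(qv_j)$ and $b^q=\ex(qh_\alpha)$,
and let $L_1,\dots,L_n$ be the fields $\acl(B_{S,s})$, $s\in S$. By
(\ref{past}), $b$ is multiplicatively independent over
$\langle a_1,\dots,a_r\rangle L_1^\times\cdots L_n^\times$, and
$$K_\alpha\subseteq\Q(B,L_1,\dots,L_n,\mu,a_1^\Q,\dots,a_r^\Q).$$
Theorem~\ref{roots} gives the required $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Take the family of Lemma~\ref{list}, and define $K_\gamma$ by the same formula
as the other $K_\alpha$. We construct isomorphisms $\sigma_\alpha:F\to F'$, for
$\alpha\le\gamma$, such that $\sigma_\alpha$ agrees with $\sigma_\beta$ on
$K_\beta$ whenever $\beta<\alpha$, and $\sigma_{\alpha+1}$ lifts at $h_\alpha$.

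The maps $q\mapsto\ex(q\kappa)$ and $q\mapsto\ex'(q\kappa')$ identify $\Q/\Z$
with the roots of unity of $F$ and of $F'$. As the cyclotomic polynomials are
irreducible, $\ex(q\kappa)\mapsto\ex'(q\kappa')$ extends to an embedding of
$\Q(\mu)$ in $F'$. As $F$ and $F'$ have the same transcendence degree, it
extends further to an isomorphism $\sigma_0:F\to F'$. This lifts at $\kappa$,
with value $\kappa'$.

Given $\sigma_\alpha$, take $m$ as in the lemma. Since $\ex'$ is surjective,
there is $h'\in H'$ with $\ex'(h'/m)=\sigma_\alpha(\ex(h_\alpha/m))$. The two
systems of roots
$$q\mapsto\ex(qh_\alpha)\quad\text{and}\quad
q\mapsto\sigma_\alpha^{-1}(\ex'(qh'))$$
agree at $1/m$, so some $g\in\Aut(F/K_\alpha)$ takes the first to the second.
Then $\sigma_{\alpha+1}=\sigma_\alpha g$ agrees with $\sigma_\alpha$ on
$K_\alpha$ and lifts at $h_\alpha$.

At a limit $\alpha$, the restrictions of the $\sigma_\beta$ to $K_\beta$, for
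$\beta<\alpha$, form a chain whose union is an embedding of $K_\alpha$ in $F'$.
Its domain contains the transcendence basis $B$ of $F$, and its image contains
the transcendence basis $\sigma_0(B)$ of $F'$. So it extends to an isomorphism
$\sigma_\alpha:F\to F'$.

Finally $\sigma=\sigma_\gamma$ agrees with $\sigma_0$ on $\mu$, and with
$\sigma_{\alpha+1}$ on $\ex(\Q h_\alpha)\subseteq K_{\alpha+1}$. So it lifts at
$\kappa$, with value $\kappa'$, and at every $h_\alpha$.
\end{proof}

\section{Theorem~\ref{false}}

The example comes from the three points in which a generic line meets a plane
cubic. Let $k=\acl(\Q)$ and let $\E$ be the elliptic curve $y^2=x^3-2$, with
origin $O$ at infinity. The point $e=(3,5)$ has infinite order: $2e$ has
abscissa $129/100$, whereas by the Nagell--Lutz theorem rational torsion points
other than $O$ have integer coordinates. Recall that a divisor of degree zero
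on $\E$ is principal if and only if its sum in the group law is $O$.

Take algebraically independent $\lambda,\nu\in\C$, and put $K=k(\lambda,\nu)$
and $\ell=y-\lambda x-\nu$. The polynomial $x^3-2-(\lambda x+\nu)^2$ is
irreducible in $k[x,\lambda,\nu]$, as one sees by taking $\lambda x+\nu$ as a
variable in place of $\nu$. It is therefore irreducible in $K[x]$. So the
function $\ell$ on $\E$ has three simple zeros $p_1,p_2,p_3$, which are
conjugate over $K$ and do not lie in $\E(k)$. Its only pole is $O$. Set
$$P=\Q(\lambda,\nu,p_1,p_2,p_3),\qquad L_i=\acl(p_i),\qquad
b=\ell(e)=5-3\lambda-\nu.$$
(The function $b$ is essentially the classical factor system of the extension
of $\E$ by the multiplicative group attached to $e$; see [Se, Ch.~VII]. We do
not use this.)

Write $v_z$ for the order of a function at a point $z$.

\begin{Lemma}\label{weil}
For each $f\in k(\E)^\times$ there is $c\in k^\times$ such that
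$$f(p_1)f(p_2)f(p_3)=c\prod_{z\in\E(k)\setminus\{O\}}\ell(z)^{v_z(f)}.$$
\end{Lemma}

\begin{proof}
Weil reciprocity [Se, Ch.~III, no.~4] states that
$$\prod_{z\in\E(\C)}(-1)^{v_z(f)v_z(\ell)}
\bigl(f^{v_z(\ell)}/\ell^{v_z(f)}\bigr)(z)=1.$$
The factor at $p_i$ is $f(p_i)$, and the factor at $z\in\E(k)\setminus\{O\}$ is
$\ell(z)^{-v_z(f)}$. Since $\ell/y$ takes the value $1$ at $O$, the factor at
$O$ is unchanged when $\ell$ is replaced by $y$, so it lies in $k^\times$. All
other factors are $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
Put $D=L_1^\times L_2^\times L_3^\times$ and $\hat P=P(L_1,L_2,L_3)$.

Given $m\ge2$, choose $z\in\E(k)$ with $mz=e$. Then $(e)-m(z)+(m-1)(O)$ is the
divisor of some $f\in k(\E)^\times$, and Lemma~\ref{weil} gives
$b\in\ell(z)^mD$. Here $\ell(z)\in\hat P$, and $D$ is a divisible subgroup of
$\hat P^\times$ containing $\mu$. So all $m$th roots of $b$ lie in $\hat P$.

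Next suppose, for a contradiction, that $b^d=u_1u_2u_3$ with $d\ge1$ and
$u_i\in L_i^\times$. Let $M$ be a finite extension of $K$ containing the $u_i$
and the coordinates of the $p_i$. The norm of $u_i$ from $M$ to $K(p_i)$ is a
product of conjugates of $u_i$ over $K(p_i)$, so it is algebraic over $k(p_i)$.
But $K(p_i)=k(p_i)(\lambda)$, and $\lambda$ is transcendental over $k(p_i)$, by
comparison of transcendence degrees. Hence this norm lies in $k(p_i)$, and
equals $f_i(p_i)$ for some $f_i\in k(\E)^\times$. The norm of $u_i$ from $M$ to
$K$ is then $f_i(p_1)f_i(p_2)f_i(p_3)$. With $f=f_1f_2f_3$ and $w=d\,[M:K]$ we
obtain
$$\ell(e)^w=f(p_1)f(p_2)f(p_3).$$
The elements $\ell(z)$, for $z\in\E(k)\setminus\{O\}$, are pairwise
non-proportional linear polynomials in $k[\lambda,\nu]$. By Lemma~\ref{weil}
and unique factorisation, the divisor of $f$ is $w(e)-w(O)$. Thus $we=O$, which
is false. So $b$ is multiplicatively independent over $D$.

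Finally, fix a system of roots $b^\Q$ and any $m\ge1$, and put
$c^q=b^q\exp(2\pi\sqrt{-1}\,mq)$. Then $c^{1/m}=b^{1/m}$, while
$c^{1/(2m)}=-b^{1/(2m)}$ does not belong to the torsion-free group $b^\Q$. An
isomorphism over $\hat P$ fixes $b^\Q$ pointwise, so it cannot take $b^\Q$ to
$c^\Q$. This contradicts Theorem~2 of [Z] with $n=3$, $r=0$ and $l=1$. For
$n>3$, take $L_4=\dots=L_n=k$.
\end{proof}

\bigskip
\noindent{\bf References}

\medskip
\noindent Statements in [Z], [BZ] and [BHHKK] are numbered as in the arXiv
versions.

\medskip
\noindent[BHHKK] M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a and J.~Kirby,
{\em Quasiminimal structures and excellence}, Bull. London Math. Soc. 46
(2014), 155--163; arXiv:1210.2008.

\medskip
\noindent[BHP] M.~Bays, B.~Hart and A.~Pillay, {\em Universal covers of
commutative finite Morley rank groups}, arXiv:1403.4883.

\medskip
\noindent[BZ] M.~Bays and B.~Zilber, {\em Covers of multiplicative groups of
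algebraically closed fields of arbitrary characteristic}, Bull. London Math.
Soc. 43 (2011), 689--702; arXiv:0704.3561.

\medskip
\noindent[Har] A.~Harris, {\em A short proof of the `thumbtack lemma'},
arXiv:1304.4785.

\medskip
\noindent[Hay] L.~Haykazyan, {\em Categoricity in quasiminimal pregeometry
classes}, arXiv:1308.1892.

\medskip
\noindent[K] J.~Kirby, {\em On quasiminimal excellent classes}, J. Symbolic
Logic 75 (2010), 551--564.

\medskip
\noindent[L] S.~Lang, {\bf Algebra}, revised third edition, Springer, New York,
2002.

\medskip
\noindent[Se] J.-P.~Serre, {\bf Algebraic Groups and Class Fields}, Springer,
New York, 1988.

\medskip
\noindent[Sh] S.~Shelah, {\em Classification theory for non-elementary classes
I}, Parts A and B, Israel J. Math. 46 (1983), 212--240, 241--273.

\medskip
\noindent[Z] B.~Zilber, {\em Covers of the multiplicative group of an
algebraically closed field of characteristic zero}, J. London Math. Soc. (2) 74
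(2006), 41--58; arXiv:math/0401301.

\end{document}
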